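\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}\newcommand{\lv}{\mathfrak l}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\DD}{\mathbb D}
\newcommand{\sfd}{\mathsf d}\newcommand{\ee}{\mathbf e}\newcommand{\ep}{\epsilon}
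\newcommand{\omin}{\cO^{\min}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lc}{lc}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Blocks for Lie superalgebras of Cartan type]
{Blocks and their equivalences for Lie superalgebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B66, 17B70}
\keywords{Lie superalgebras of Cartan type, blocks, BGG category, Whittaker modules, Kac modules}

\begin{abstract}
Let $\g$ be a finite-dimensional complex Lie superalgebra of Cartan type, the non-graded series
$\tilde S(n)$ included. Let $\cC$ be any category of modules over the reductive part $\g_0$ that is
closed under subquotients, finite sums, and tensoring with the natural module and its dual. We study
the $\g$-modules that restrict to $\cC$ and on which $\g_{\ge1}$ acts nilpotently. There are two main
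results.

(1) The direct sum decompositions of this category are exactly those induced by tensor-stable
decompositions of $\cC$. This determines the blocks of the full BGG category, of every parabolic BGG
category, and of the categories of finite-dimensional and of Whittaker modules. The block theorems
of Shomron and of Duan, Shu and Yao are special cases.

(2) Two blocks of finite-dimensional $W(n)$-modules, $n\ge3$, are equivalent only if they coincide
up to parity change. This disproves a conjecture of Shomron.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

\subsection{}
In Kac's list \cite{Kac} of finite-dimensional simple complex Lie superalgebras, the algebras of
Cartan type are $W(n)$ ($n\ge3$), $S(n)$ and $\tilde S(n)$ ($n\ge4$), and $H(n)$ ($n\ge5$). Each is a
sum $\g=\bigoplus_{i\ge-1}\g_i$ with $\g_0$ reductive, and this sum is a $\ZZ$-grading except for
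$\tilde S(n)$. Simple modules for these algebras were studied in \cite{BL,Se}.

Two block theorems are known for them. Shomron \cite{Sh} proved that the blocks of
finite-dimensional $W(n)$-modules are indexed by $\CC/\ZZ\times\ZZ_2$. Duan, Shu and Yao
\cite[Theorem 0.2]{DSY} considered $W(n)$ and the extensions $\bar S(n)$, $\bar H(n)$ by the grading
element. They described the blocks of the category $\omin$ attached to the parabolic subalgebra
$\g_{-1}\oplus\g_0$: the only invariants are the weight modulo the root lattice, the degree and the
parity. For a similar degeneracy in positive characteristic, see \cite{HN,Ou}.

Both theorems concern modules that are locally finite over $\g_0$, and neither covers $\tilde S(n)$.
Simple Whittaker modules for $W(n)$ were recently classified in \cite{CSS}. We know of no earlier
determination of the blocks of the Whittaker category or of the full BGG category.

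\subsection{}
Our first result removes these restrictions together. Modules are graded by an abelian group
$\Gamma$; for instance, $\Gamma=\ZZ_2$ gives supermodules. Call a category $\cC$ of graded
$\g_0$-modules \emph{stable} if it is closed under subquotients, finite direct sums, and tensoring
with $\g_{-1}$ and $\g_{-1}^*$. Let $\cC(\g)$ consist of the $\g$-modules that restrict to $\cC$ and
on which $\g_{\ge1}$ acts nilpotently.

\begin{thm}\label{A}
{\rm(See Theorem \ref{main})} Let $\g$ be of Cartan type and let $\cC$ be stable. Every decomposition
of $\cC(\g)$ into a direct sum of two subcategories has the form $\cC'(\g)\oplus\cC''(\g)$ for a unique
decomposition $\cC=\cC'\oplus\cC''$ into stable subcategories.
\end{thm}

The objects of $\cC$ need not be weight modules or have finite length. For $\ZZ$-graded modules the
nilpotency condition can also be dropped (Proposition \ref{large}). In general it cannot, and the
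bounds on $n$ are needed too (Remark \ref{sharp}).

Let $\h$ be a Cartan subalgebra of $\g_0$. Let $Q\subseteq\h^*\times\Gamma$ be the root lattice of
$\g$, each root being recorded together with its degree.

\begin{thm}\label{B}
{\rm(See Theorems \ref{para} and \ref{whit}, and Corollary \ref{fd})} Let $\g$ be of Cartan type.
\begin{enumerate}
\item In the BGG category, and in every parabolic BGG category, two simple modules lie in the same
block if and only if their supports lie in the same coset of $Q$.
\item The category of finite-dimensional supermodules has one block for $S(2r+1)$, two blocks for
$S(2r)$, $\tilde S(2r)$ and $H(2r+1)$, and four blocks for $H(2r)$.
\item The blocks of Whittaker modules with character $\zeta$ are indexed by the orbits on
$(\h^*\times\Gamma)/Q$ of the parabolic subgroup $\cW_\zeta$ of the Weyl group.
\end{enumerate}
\end{thm}

Here is the idea of the proof of Theorem \ref{A}. A decomposition of $\cC(\g)$ descends to $\cC$
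through the Kac modules. Computing one induced module in two ways, we find that the resulting
projection of Grothendieck groups commutes with the coefficients of
\[
A(t)=\operatorname{ch}_tU(\g_{\ge1})\big/\operatorname{ch}_t\textstyle\bigwedge\g_{-1}^* .
\]
This identity replaces BGG reciprocity (\cite{Br}, \cite[Theorem 5.3]{DSY}), which is not available
without projective objects. Reciprocity and characters were used earlier to produce linkage in
\cite{HN} and, for the periplectic superalgebra, in \cite{CC}. In types $S$, $\tilde S$ and $H$ the
coefficients of $A(t)$ are only virtual characters. We show that the character of $\g_2$ lies in the
field they generate, and that one may divide by virtual characters.

The proof is independent of \cite{DSY}. In particular it does not use \cite[Lemma 6.4]{DSY}, which
links $\mu$ to each $\g_0$-highest weight of the standard module $\Delta(\mu)$. The argument given
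there for that lemma does not involve the bound on $n$, although the statement fails for $W(2)$. For
the algebras of Cartan type the lemma follows from Theorem \ref{B}.

\subsection{}
Once the blocks are listed, one asks which of them are equivalent. For $W(n)$, let $\cM_c$ be either
of the two blocks of finite-dimensional modules with weights in $(c,\dots,c)+\ZZ^n$; parity change
interchanges them. Shomron \cite[\S6]{Sh} conjectured that the blocks not containing the trivial
module are all equivalent. We prove the opposite.

\begin{thm}\label{C}
{\rm(See Theorem \ref{ineq})} Let $n\ge3$. The $\CC$-linear categories $\cM_c$ and $\cM_{c'}$ are
equivalent if and only if $c-c'\in\ZZ$. The same holds for the blocks of $\omin$ for $W(n)$.
\end{thm}

We show that an equivalence must act by a translation on highest weights far from the walls. We
then exclude nontrivial translations by means of numerical invariants, such as cross-ratios, of the
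composition of homomorphisms between standard modules.

\subsection{}
Section \ref{s1} fixes notation and lists the results we quote. Section \ref{s2} introduces $\cC(\g)$
and its Kac modules. The reciprocity is proved in Section \ref{s3}, Theorem \ref{A} in Section
\ref{s4}, and Theorem \ref{B} in Section \ref{s5}. Section \ref{s6} proves Theorem \ref{C}, using a
computation carried out in the Appendix.

\section{Preliminaries}\label{s1}

\subsection{The Lie superalgebras of Cartan type}
The ground field is $\CC$. Let $\Lambda(n)$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and put
$D_i=\partial/\partial\xi_i$. The derivation superalgebra $W(n)$ of $\Lambda(n)$ is graded by
$\sfd=\sum\xi_iD_i$. It contains the algebra $S(n)$ of divergence-free fields, the algebra $CH(n)$ of
Hamiltonian fields, and $H(n)=[CH(n),CH(n)]$. A bar means that $\CC\sfd$ is added. For even $n$, one
obtains $\tilde S(n)$ from $S(n)$ by replacing the basis $D_i$ of $S(n)_{-1}$ by
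$(1-\xi_1\cdots\xi_n)D_i$. Throughout, $\g$ is one of
\[
W(n)\ (n\ge3);\qquad S(n),\ \bar S(n),\ \tilde S(n)\ (n\ge4);\qquad
H(n),\ \bar H(n),\ CH(n),\ \overline{CH}(n)\ (n\ge5).
\]
We use the following properties; see \cite{Kac}.
\begin{itemize}
\item[(C1)] $\g=\bigoplus_{i\ge-1}\g_i$, where $\g_i$ has parity $i$ and $\dim\g_{-1}=n$. We have
$[\g_i,\g_j]\subseteq\g_{i+j}$, except that $[\g_{-1},\g_{-1}]\subseteq\g_{n-2}$ for $\tilde S(n)$.
\item[(C2)] $\g_0'=[\g_0,\g_0]$ is the simple Lie algebra $\mathfrak{sl}(n)$ or $\mathfrak{so}(n)$. It
acts irreducibly on $\g_{-1}$ and lies in $[\g_{-1},\g_1]$. Moreover $\g_0$ is $\g_0'$ or
$\g_0'\oplus\CC\sfd$.
\item[(C3)] $\g_0'$ acts nontrivially on $\g_1$ and on $\g_2$, and $\dim\g_1>n$.
\item[(C4)] The weights of $\g_{-1}^*$ have multiplicity one, and all of them occur in $\g_1$.
\end{itemize}
For the Hamiltonian algebras, (C3) and (C4) follow from $\g_1\cong\bigwedge^3\CC^n$ and
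$\g_2\cong\bigwedge^4\CC^n$. For the others, use the elements $\xi_1\xi_2\xi_3D_n$, $\xi_i\xi_jD_k$ and
$\xi_i(\xi_jD_j-\xi_kD_k)$ with $i,j,k$ distinct.

By (C1), $\g$ is graded by the group $\DD$, where $\DD=\ZZ/n\ZZ$ for $\tilde S(n)$ and $\DD=\ZZ$
otherwise. Fix a triangular decomposition $\g_0=\n^-\oplus\h\oplus\n^+$, with Weyl group $\cW$ and
Weyl vector $\rho$.

\subsection{The group $G$}
Let $G\subseteq GL(\g_{-1})$ be the connected reductive group with Lie algebra
$\g_0'\oplus\CC\,\mathrm{id}$. All $G$-modules are finite-dimensional and rational. A $G$-module has
\emph{degree} $i$ if each scalar $z\in G$ acts by $z^{-i}$. Thus $\g_i$ is a $G$-module of degree $i$.
Let $\mathsf X$ be the character lattice of the maximal torus of $G$ determined by $\h$. It is
generated by the weights of $\g_{-1}$. The representation ring $R(G)\subseteq\ZZ[\mathsf X]$ is an
integral domain, graded by degree.

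Recall that if $E$ is a faithful module for a reductive group, then every simple module is a summand
of a tensor product of copies of $E$ and $E^*$.

\subsection{A filtration of the enveloping algebra}
Put $U=U(\g)$, $U_0=U(\g_0)$ and $U^+=U(\g_{\ge1})=\bigoplus_{i\ge0}U_i^+$. Embed
$\Lambda^j=\bigwedge^j\g_{-1}$ in $U$ by antisymmetrization, and put $\Lambda=\bigoplus_j\Lambda^j$.
Let $F^kU$ be spanned by the products $x_1\cdots x_m$ with $x_r\in\g_{i_r}$ and $\sum i_r\ge k$. By (C1)
and the PBW theorem,
\begin{equation}\label{pbw}
F^kU=\bigoplus_{i-j\ge k}\Lambda^jU_i^+U_0=\bigoplus_{i-j\ge k}U_i^+\Lambda^jU_0,
\end{equation}
and each product here is a tensor product. The associated graded algebra is $U(S(n))$ if
$\g=\tilde S(n)$, and is $U$ otherwise.

\subsection{Modules over $\g_0$}
Let $\chi_\lambda$ be the character of the centre $Z(\g_0)$ of $U_0$ on the Verma module of highest
weight $\lambda-\rho$. Thus $\chi_\lambda=\chi_\mu$ if and only if $\mu\in\cW\lambda$. A module is
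\emph{$Z$-finite} if it is killed by an ideal of finite codimension in $Z(\g_0)$. It is then the sum
of its generalized eigenspaces $V_\chi$. We quote four results.
\begin{itemize}
\item[(R1)] A simple $\g_0$-module has only scalar endomorphisms \cite{Di}.
\item[(R2)] If $V$ has central character $\chi_\lambda$ and $E$ is a finite-dimensional weight module,
then $E\otimes V$ is $Z$-finite, with characters among the $\chi_{\lambda+\nu}$, where $\nu$ is a
weight of $E$ \cite{Ko}.
\item[(R3)] Each simple module has the same annihilator as some simple highest weight module
\cite{Du}.
\item[(R4)] On finitely generated modules of Gelfand--Kirillov dimension at most $d$, the
multiplicity $\mult_d$ is nonnegative and additive on exact sequences. It is positive exactly on the
modules of dimension $d$, and $\mult_d(E\otimes V)=\dim E\cdot\mult_dV$ \cite[Kap.~8]{Ja}.
\end{itemize}

\section{The category $\cC(\g)$}\label{s2}

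\subsection{Definition}
Fix an abelian group $\Gamma$ and an element $\tau\in\Gamma$, with $n\tau=0$ if $\g=\tilde S(n)$. Give
$\g_i$, and every $G$-module of degree $i$, the $\Gamma$-degree $i\tau$. Unless stated otherwise,
modules over $U$ and $U_0$ are $\Gamma$-graded and morphisms preserve degrees. The pair
$(\ZZ_2,\bar1)$ gives supermodules with even morphisms. The pair $(\ZZ\times\ZZ_2,(1,\bar1))$ gives the
setting of \cite{DSY}. The \emph{root lattice} $Q$ is the image of
\[
\mathsf X\longrightarrow\h^*\times\Gamma,\qquad \beta\longmapsto(\beta|_\h,(\deg\beta)\tau).
\]

\begin{defn}
A full subcategory $\cC$ of $\g_0$-modules is \emph{stable} if it is closed under subquotients, finite
direct sums, and tensoring with $\g_{-1}$ and $\g_{-1}^*$. It is then closed under tensoring with
all $G$-modules. The category $\cC(\g)$ consists of the $\g$-modules $M$ such that $M|_{\g_0}\in\cC$
and $U_k^+M=0$ for $k\gg0$.
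\end{defn}

\subsection{Splittings and blocks}\label{split}
Let $\cA$ be a category of modules closed under subquotients and finite direct sums. A
\emph{splitting} $\cA=\cA'\oplus\cA''$ is a pair of full subcategories, closed under isomorphism and
with no nonzero morphisms between them, such that each object is $M=M'\oplus M''$ with $M'\in\cA'$ and
$M''\in\cA''$. The projections $M\to M'$ commute with all morphisms. Conversely, every idempotent
endomorphism of the identity functor gives a splitting.

The functor $M\mapsto M'$ is exact, and every nonzero module has a simple subquotient. Hence
$M\in\cA'$ if and only if all its simple subquotients lie in $\cA'$. So a splitting is determined by
the simple objects on each side.

Two simple objects \emph{lie in the same block} if no splitting separates them. When all objects have
finite length, this is the usual relation generated by non-split extensions.

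\subsection{Kac modules}
For $V\in\cC$ let $I(V)=U\otimes_{U_0}V=\bigoplus_{i,j}\Lambda^jU_i^+V$. The subspace
$I^{(i)}=\Lambda U^+_{\ge i}V$ is a $\g$-submodule. Put
\[
I_N(V)=I(V)/I^{(N)},\qquad K(V)=I_1(V)=U\otimes_{U(\g_{\ge0})}V.
\]
Then $K(V)=\Lambda\otimes V$ is the Kac module, and $I^{(i)}/I^{(i+1)}=K(U_i^+\otimes V)$. These modules
are filtered by $F^k=F^kU\cdot V$. They also carry an auxiliary $\DD$-grading in which $V$ has degree
$0$. Since $F^{-n}I_N(V)=I_N(V)$ and $F^NI_N(V)=0$, we have $I_N(V)\in\cC(\g)$.

Let $p:K(V)\to\Lambda^n\otimes V$ be the projection with kernel $F^{1-n}K(V)$. It is $\g_0$-linear and
kills $\g_{\ge1}K(V)$. Part (1) below is the Frobenius property of \cite{BF}. Kac modules with
arbitrary simple input were studied for other superalgebras in \cite{CM}.

\begin{lem}\label{kac}
The following statements hold.
\begin{enumerate}
\item Composition with $p$ gives $\Hom_\g(M,K(V))\cong\Hom_{\g_0}(M/\g_{\ge1}M,\Lambda^n\otimes V)$.
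\item If $m\in K(V)$ and $\g_1m=0$, then $\g_0'\,p(m)=0$.
\item A simple $\g$-module $L$ on which $\g_{\ge1}$ acts nilpotently is finitely generated over $U_0$.
If $L\in\cC(\g)$, then $L$ embeds in $K(V)$ for some simple $V\in\cC$.
\item If $V$ is simple, then $K(V)$ is indecomposable, except possibly when $\g=\tilde S(n)$ and $V$
is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the $\g$-linear map $m\mapsto(u\mapsto p(um))$ from $K(V)$ to the coinduced module
$\Hom_{U(\g_{\ge0})}(U,\Lambda^n\otimes V)=\Hom_\CC(\Lambda,\Lambda^n\otimes V)$. Let $u\in\Lambda^i$ and
$m\in\Lambda^j\otimes V$. Then $p(um)$ is zero if $i+j<n$, and is the exterior product if $i+j=n$. So
the map is triangular with invertible diagonal, hence bijective. Now apply Frobenius reciprocity.

(2) For $y\in\g_{-1}$ and $x\in\g_1$ we have $[y,x]p(m)=p(yxm)+p(xym)=0$. Use (C2).

(3) Choose a homogeneous $v\ne0$ killed by $\g_{\ge1}$. Then $L$ is a quotient of
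$\Lambda\otimes U_0v$, which is finitely generated over $U_0$. By nilpotency $L/\g_{\ge1}L\ne0$, so it
has a simple quotient $\Lambda^n\otimes V$. Apply (1).

(4) Forget the $\Gamma$-grading. The algebra $T=\End_\g K(V)=\Hom_{\g_0}(V,K(V)^{\g_{\ge1}})$ is
$\DD$-graded. If $\DD=\ZZ$, it lives in degrees $-n,\dots,0$ and $T_0=\CC$ by (R1). So $T$ is local.

Let $\g=\tilde S(n)$ and let $V$ be nontrivial. The part of degree $0$ in $K(V)$ is
$V\oplus(\Lambda^n\otimes V)$, so (2) gives $T_0=\CC$ again. For $0<j<n$ the part of degree $-j$ is
$\Lambda^j\otimes V$. Since $\binom nj>2$, (R4) shows that it is not isomorphic to the part of degree
$0$. Hence no homogeneous element of nonzero degree is invertible, and therefore $T_jT_{-j}=0$ for
$j\ne0$. It follows that $\bigoplus_{j\ne0}T_j$ is an ideal. This ideal is nilpotent, because any
product of $n$ homogeneous factors has a consecutive subproduct of degree $0$. So $T$ is local.
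\end{proof}

\section{A degenerate reciprocity}\label{s3}

In this section we fix a splitting $\cC(\g)=\cA'\oplus\cA''$ and write $\ee$ for the projection
$M\to M'$.

\subsection{Descent to $\g_0$}

\begin{lem}\label{homog}
The projection $\ee$ preserves the $\DD$-grading of $I_N(V)$.
\end{lem}

\begin{proof}
For a character $\sigma$ of $\DD$, let $M^\sigma$ be $M$ with the action of $\g_i$ multiplied by
$\sigma(i)$. If $M$ is $\DD$-graded, the operator $\hat\sigma$ acting by $\sigma(j)$ in degree $j$ is an
isomorphism $M\to M^\sigma$.

Let $L$ be simple, and embed it in $K(V_1)$ with $V_1$ simple. Then $L^\sigma$ also embeds in $K(V_1)$.
If $K(V_1)$ is indecomposable, $L$ and $L^\sigma$ lie on the same side of the splitting. Otherwise
$\g=\tilde S(n)$ and $L$ is finite-dimensional. The twist is then the adjoint action of a central
element of $SL(n)$. This group acts on $L$, so $L^\sigma\cong L$.

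By \S\ref{split}, twisting preserves $\cA'$ and $\cA''$. Hence $I_N(V)'$ and $I_N(V)''$ are stable
under all $\hat\sigma$, which means that they are graded.
\end{proof}

\begin{lem}\label{desc}
There is a splitting $\cC=\cC'\oplus\cC''$, with projections $z_V:V\to V'$, that has the following
properties.
\begin{enumerate}
\item On $K(V)$ we have $\ee=K(z_V)$.
\item If $M\in\cC(\g)$ and $M/\g_{\ge1}M=\Lambda^n\otimes V$, then $\ee$ induces $1\otimes z_V$ on this
quotient.
\item The projection $\ee$ preserves the filtration $F$ of $I_N(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\omega$ span $\Lambda^n$. By Lemma \ref{homog} we can write, in $K(V)$,
\[
\ee(v)=z_V(v)+\omega\,c_V(v)\qquad(v\in V),
\]
with $z_V,c_V\in\End_{\g_0}V$ and with $c_V=0$ unless $\g=\tilde S(n)$.

Suppose that $\g=\tilde S(n)$. By Lemma \ref{kac}(2), the image of $c_V$ is a trivial $\g_0$-module for
every $V$. In $I_2(V)$, Lemma \ref{homog} gives
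$\ee(v)\in z_V(v)+\omega c_V(v)+\Lambda^1\g_1V$. For $x\in\g_1$, the element $xv$ lies in the submodule
$K(\g_1\otimes V)$. Moreover $x\omega\equiv\omega x$ modulo $\Lambda^{n-1}U_0+F^{2-n}U$. Comparing the
components of $\ee(xv)=x\,\ee(v)$ in $\Lambda^n\g_1V$, we obtain
\[
c_{\g_1\otimes V}=1\otimes c_V .
\]
So both $c_V(V)$ and $\g_1\otimes c_V(V)$ are trivial $\g_0$-modules. By (C3), $c_V=0$.

Thus $\ee=K(z_V)$ in all cases. As $K$ is faithful, $z$ is a natural idempotent and defines a splitting.

(2) By Lemma \ref{kac}(1), the quotient $M'/\g_{\ge1}M'$ has no nonzero map to $\Lambda^n\otimes V_1$
with $V_1\in\cC''$. Hence it lies in $\Lambda^n\otimes\cC'$. The same argument applies to $M''$.

(3) By (1), $\ee(v)-z_V(v)$ lies in the image of $I^{(1)}$, which is contained in $F^{1-n}$. It has
$\DD$-degree $0$, so it lies in $F^0$. Therefore $\ee(F^k)=F^kU\cdot\ee(V)\subseteq F^k$.
\end{proof}

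\subsection{The reciprocity}
Let $\cC_d$ consist of the finitely generated $Z$-finite objects of $\cC$ of Gelfand--Kirillov
dimension at most $d$. It is stable by (R2) and (R4). Its Grothendieck group $K_0(\cC_d)$ is an
$R(G)$-module and carries the projection $\pi[V]=[V']$. Define
\[
\mathsf U(t)=\sum_i[U_i^+]t^i,\qquad \mathsf P(t)=\sum_l[\textstyle\bigwedge^l\g_{-1}^*]t^l,\qquad
A(t)=\mathsf U(t)/\mathsf P(t)=\displaystyle\sum_kA_kt^k .
\]
Each $A_k\in R(G)$ is homogeneous of degree $k$.

\begin{prop}\label{recip}
On $K_0(\cC_d)[[t]]$ we have $\mathsf P(t)\,\pi\,\mathsf U(t)=\mathsf U(t)\,\pi\,\mathsf P(t)$.
Consequently every $A_k$ commutes with $\pi$.
\end{prop}

\begin{proof}
Fix $V\in\cC_d$ and $k\ge-n$. Take $N>n+|k|$ and put $M=I_N(V)$. Since $I^{(N)}\subseteq F^{N-n}I(V)$,
the module $Y=F^kM/F^{k+1}M$ and the quotient $M/\g_{\ge1}M=\Lambda\otimes V$ are the same as for
$I(V)$. By Lemma \ref{desc}(3), $\ee$ acts on $Y$. We compute $[\ee Y]$ from the two descriptions
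\eqref{pbw}.

First, the images of the $I^{(i)}$ are $\g$-submodules of $M$, hence are stable under $\ee$. They
filter $Y$ with quotients $\Lambda^j\otimes U_i^+\otimes V$, where $i-j=k$. Lemma \ref{desc}(1) gives
\begin{equation}\label{first}
[\ee Y]=\sum_{i-j=k}[\Lambda^j\otimes(U_i^+\otimes V)'].
\end{equation}

Second, write $\Lambda^j=\Lambda^n\otimes\bigwedge^{n-j}\g_{-1}^*$. Let $\bar z$ be the projection of
$\Lambda^j\otimes V$ onto $\Lambda^n\otimes(\bigwedge^{n-j}\g_{-1}^*\otimes V)'$ given by the splitting
of $\cC$. For $w\in\Lambda^jV$, parts (2) and (3) of Lemma \ref{desc} give
\[
\ee(w)-\bar z(w)\in F^{-j}M\cap\g_{\ge1}M=\sum_{i'\ge1,\ i'-j'\ge-j}U^+_{i'}\Lambda^{j'}V.
\]
Now $\ee$ commutes with $U^+$. So it preserves the filtration of $Y$ by the subspaces
$\bigoplus_{i'\ge i}U_{i'}^+\Lambda^{i'-k}V$, and it acts on the quotients by $1\otimes\bar z$. Hence
\begin{equation}\label{second}
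[\ee Y]=\sum_{i-j=k}[U_i^+\otimes\Lambda^n\otimes(\textstyle\bigwedge^{n-j}\g_{-1}^*\otimes V)'].
\end{equation}

Equate \eqref{first} and \eqref{second}, and cancel the unit $[\Lambda^n]$. The result is the
coefficient of $t^{k+n}$ in the stated identity. Multiplying that identity by $\mathsf P(t)^{-1}$ on the
left and on the right gives $\pi A(t)=A(t)\pi$.
\end{proof}

\section{Blocks of $\cC(\g)$}\label{s4}

Keep the notation of Section \ref{s3}. Let $\cR\subseteq R(G)$ be the subring spanned by the
homogeneous elements that commute with $\pi$ on every $K_0(\cC_d)$. It contains all $A_k$. Call a
$G$-module $E$ \emph{compatible} if tensoring with $E$ preserves both $\cC'$ and $\cC''$. In that case
$[E]\in\cR$.

\subsection{Division by virtual characters}
The next proof uses the extremal weight argument familiar from translation functors; compare
\cite{BG}.

\begin{lem}\label{nonzero}
Let $V\in\cC$ be simple of Gelfand--Kirillov dimension $d$. Let $Y\ne0$ be a submodule of $E\otimes V$
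for some $G$-module $E$. Then $b[Y]\ne0$ in $K_0(\cC_d)$ for every nonzero homogeneous $b\in R(G)$.
\end{lem}

\begin{proof}
Choose a total order on $\h^*$, compatible with addition, in which the positive roots are positive.
Write $b=\sum b_{\mu'}[E_{\mu'}]$ with $E_{\mu'}$ simple of highest weight $\mu'\in\h^*$. As $b$ is
homogeneous, different summands have different $\mu'$. Let $\mu$ be the largest weight with
$b_\mu\ne0$. Let $\lambda$ be the largest element of the finite $\cW$-stable set
$\Theta=\{\lambda':Y_{\chi_{\lambda'}}\ne0\}$. Suppose that $\lambda'\in\Theta$, that $b_{\mu'}\ne0$, and
that $\nu$ is a weight of $E_{\mu'}$. By maximality, for $w\in\cW$,
\begin{equation}\label{ext}
\lambda'+\nu=w(\lambda+\mu)\quad\Longrightarrow\quad\lambda'=w\lambda,\quad\nu=w\mu,\quad\mu'=\mu .
\end{equation}
Put $\chi=\chi_{\lambda+\mu}$ and $Y_1=(E_\mu\otimes Y_{\chi_\lambda})_\chi$. By (R2) and \eqref{ext}, the
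homomorphism $[M]\mapsto\mult_dM_\chi$ takes the value $b_\mu\mult_dY_1$ on $b[Y]$.

We claim that $Y_1\ne0$. Let $V_1$ be a simple quotient of $Y_{\chi_\lambda}$. By (R3) there is a simple
highest weight module $L$ with the same annihilator. Then $E_\mu\otimes V_1$ and $E_\mu\otimes L$ have
the same annihilator, so the same central characters occur in them. Write the character of $L$ as
$\sum_{\lambda'\in\cW\lambda}a_{\lambda'}\operatorname{ch}M(\lambda'-\rho)$ in terms of Verma modules, and
choose $w$ with $a_{w\lambda}\ne0$. By \eqref{ext}, the coefficient of
$\operatorname{ch}M(w(\lambda+\mu)-\rho)$ in the character of $E_\mu\otimes L$ is $a_{w\lambda}$. So
$\chi$ occurs in $E_\mu\otimes V_1$, and the claim follows.

Finally, $Y_1\subseteq E_\mu\otimes E\otimes V$. By adjunction, $V$ is a quotient of
$(E_\mu\otimes E)^*\otimes Y_1$. Hence $\mult_dY_1>0$ by (R4).
\end{proof}

\begin{lem}\label{div}
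{\rm(\textsc{Division Lemma})} Let $E$ be a $G$-module.
\begin{enumerate}
\item Suppose that $E\otimes V$ lies on the same side of the splitting as $V$ for every simple
$V\in\cC$. Then $E$ and $E^*$ are compatible.
\item If $b[E]\in\cR$ for some nonzero homogeneous $b\in\cR$, then $E$ and $E^*$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $V\in\cC'$ and $(E^*\otimes V)''\ne0$. We may assume that $V$ is finitely generated.
Then $E^*\otimes V$ has a simple quotient $V_1\in\cC''$. Adjunction gives a nonzero map from $V$ to
$E\otimes V_1\in\cC''$, which is impossible. By symmetry, $E^*$ is compatible. Now repeat the argument
with $E^*$ in place of $E$.

(2) Let $V\in\cC'$ be simple and put $Y=(E\otimes V)''$. Then
\[
b[Y]=b(1-\pi)[E][V]=(1-\pi)\,b[E]\,[V]=b[E]\,(1-\pi)[V]=0 .
\]
So $Y=0$ by Lemma \ref{nonzero}. The same argument applies to $\cC''$, and (1) completes the proof.
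\end{proof}

\subsection{The block theorem}

\begin{lem}\label{g2}
The module $\g_2$ is compatible.
\end{lem}

\begin{proof}
Let $\Bbbk\subseteq\Bbbk_1$ be the fraction fields of $\cR$ and $\ZZ[\mathsf X]$. By the PBW theorem,
\[
\mathsf U(t)=\frac1{\mathsf D(t)}\prod_{i\ge1\text{ odd}}\ \prod_\alpha(1+e^\alpha t^i),\qquad
\mathsf D(t)=\prod_{i\ge2\text{ even}}\ \prod_\alpha(1-e^\alpha t^i),
\]
where $\alpha$ runs over the weights of $\g_i$ with multiplicity. By (C4), $\mathsf P(t)$ cancels against
factors with $i=1$. Hence $A(t)=\mathsf N(t)/\mathsf D(t)$, where $\mathsf N(t)$ is a product of factors
$1+e^\alpha t^i$ with $i$ odd. As $\mathsf D$ is even,
\[
\mathsf N(t)/\mathsf N(-t)=A(t)/A(-t)\in\Bbbk[[t]].
\]

The polynomials $\mathsf N(t)$ and $\mathsf N(-t)$ are coprime. Indeed, a common root $t_0$ would satisfy
$e^\alpha t_0^i=-1$ and $e^\beta t_0^j=1$ with $i,j$ odd. This gives $e^{j\alpha}=-e^{i\beta}$, which is
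impossible in $\ZZ[\mathsf X]$.

Consider pairs of polynomials $N_1,N_2$ of degree at most $\deg\mathsf N$ such that $N_2(0)=1$ and
$N_1(t)A(-t)=N_2(t)A(t)$. These conditions form a linear system over $\Bbbk$. By coprimality, its only
solution over $\Bbbk_1$ is $(\mathsf N(t),\mathsf N(-t))$. So this solution is defined over $\Bbbk$, and
$\mathsf D=\mathsf N/A$ has coefficients in $\Bbbk$.

The coefficient of $t^2$ in $\mathsf D$ is $-[\g_2]$. Thus $b[\g_2]\in\cR$ for some nonzero $b\in\cR$.
Since $\cR$ is graded, we may take $b$ homogeneous. Apply Lemma \ref{div}(2).
\end{proof}

\begin{thm}\label{main}
Let $\cC$ be stable. The assignment $(\cC',\cC'')\mapsto(\cC'(\g),\cC''(\g))$ is a bijection from the
splittings of $\cC$ into stable subcategories onto the splittings of $\cC(\g)$.
\end{thm}

\begin{proof}
Suppose that $\cC'$ and $\cC''$ are stable, and decompose $M\in\cC(\g)$ as $M'\oplus M''$ over $\g_0$.
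The action map $\g_i\otimes M'\to M$ is a morphism in $\cC$, so it lands in $M'$. The same holds for
$M''$. We thus obtain a splitting of $\cC(\g)$. It determines $\cC'$, since $V\in\cC'$ if and only if
$K(V)\in\cC'(\g)$.

Conversely, start from a splitting $\cA'\oplus\cA''$ of $\cC(\g)$, and let $\cC'\oplus\cC''$ be given by
Lemma \ref{desc}. Compatible modules are closed under sums, summands and tensor products. By Lemma
\ref{div}(1) they are closed under duals.

Let $Z$ be the kernel of the action of $G$ on $\g_2$. By (C2) and (C3), $Z\cap[G,G]$ is finite. So the
normal subgroup $Z$ centralizes the connected group $[G,G]$, and it consists of scalars by Schur's
lemma. Every $G$-module of degree $0$ is therefore a $G/Z$-module. Since $\g_2$ is faithful for $G/Z$,
Lemma \ref{g2} shows that every $G$-module of degree $0$ is compatible. Thus $\cR$ contains all
elements of degree $0$.

Now $A_1=[\g_1]-[\g_{-1}^*]$ lies in $\cR$ and is nonzero by (C3). The product $A_1[\g_{-1}]$ has degree
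$0$, so it lies in $\cR$ as well. By Lemma \ref{div}(2), $\g_{-1}$ and $\g_{-1}^*$ are compatible. In
other words, $\cC'$ and $\cC''$ are stable.

A simple $L\in\cA'$ embeds in $K(V)$ with $V$ simple. By Lemma \ref{desc}(1), $V\in\cC'$, and so
$L\in\cC'(\g)$. The same argument applies to $\cA''$. Hence $\cA'\oplus\cA''$ and
$\cC'(\g)\oplus\cC''(\g)$ agree on simple objects, and they coincide.
\end{proof}

\subsection{Larger categories}

\begin{prop}\label{large}
Let $\cA\supseteq\cC(\g)$ be a category of $\g$-modules closed under subquotients and finite direct
sums. Assume that
\begin{itemize}
\item[(a)] each object of $\cA$ is a sum of $\g_0$-submodules belonging to $\cC$;
\item[(b)] $\g_{\ge1}$ acts nilpotently on each simple object of $\cA$.
\end{itemize}
Then $\cA$ and $\cC(\g)$ have the same simple objects, and restriction is a bijection between their
splittings. Condition {\rm(b)} is automatic if $\tau$ has infinite order, or if $\sfd\in\g$ acts locally
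finitely on the objects of $\cA$.
\end{prop}

\begin{proof}
By (a), (b) and Lemma \ref{kac}(3), the simple objects of $\cA$ lie in $\cC(\g)$. So restriction of
splittings is injective. Given a splitting of $\cC$ into stable subcategories and $M\in\cA$, let $M'$
and $M''$ be the sums of the $\g_0$-submodules of $M$ lying in $\cC'$ and in $\cC''$. They are
$\g$-submodules, and $M=M'\oplus M''$ by (a). By Theorem \ref{main}, restriction is surjective.

In the last two situations, a simple object is $\ZZ$-graded, by its $\Gamma$-degrees or by the
eigenvalues of $\sfd$. Any nonzero homogeneous vector generates it, and $U$ has no component of degree
less than $-n$. So any two of its degrees differ by at most $n$, which gives (b).
\end{proof}

\begin{rem}\label{sharp}
(1) The bounds on $n$ are needed. For $W(2)\cong\mathfrak{sl}(2|1)$, $\tilde S(2)\cong\mathfrak{osp}(1|2)$
and $H(4)\cong\mathfrak{psl}(2|2)$, the Casimir element separates finite-dimensional simple modules
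supported in one coset of $Q$. For $\bar S(3)\cong\mathfrak{pe}(3)$, the blocks found in
\cite[Theorem 5.4]{CC} are also smaller than cosets. In each case $\g_2=0$.

(2) Condition (b) is needed. Let $\g=H(n)$ with $n\ge8$ even, let $\Gamma=\ZZ_2$, and let $\cA$ consist
of the modules of finite length that are locally finite over $\g_0$. The Berezin integral gives an
even invariant form pairing $\g_i$ with $\g_{n-4-i}$. Its Casimir element $\Omega$ has degree $n-4$. The
symbol of $\Omega$ has nonzero image in the polynomial ring on $\g_2\oplus\g_4\oplus\cdots$, so no power
of $\Omega$ kills the generator of $I(\CC)$. Comparing degrees shows that $\Omega-c$ is not surjective on
$I(\CC)$ for any $c\in\CC$. Hence $\Omega$ takes every complex value on simple objects of $\cA$. So
$\cA$ has uncountably many blocks, whereas its finite-dimensional objects form four (Corollary
\ref{fd}).
\end{rem}

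\section{Applications to BGG categories and Whittaker modules}\label{s5}

\subsection{Parabolic BGG categories}
Let $\p_0\supseteq\h$ be a parabolic subalgebra of $\g_0$, with Levi factor $\lv\supseteq\h$. Choose the
triangular decomposition so that $\n^+\subseteq\p_0$. The category $\cO^{\p_0}$ of finitely generated,
$\h$-semisimple, locally $\p_0$-finite $\g_0$-modules is stable. We call $\cO^{\p_0}(\g)$ a
\emph{parabolic BGG category}. It is the full BGG category when $\p_0$ is a Borel subalgebra.

If $\sfd\in\g$, there are further versions. Let $h\in\h$ have real eigenvalues on $\g$. Let $\p$ be the
sum of its eigenspaces with eigenvalue $\ge0$, and put $\p_0=\p\cap\g_0$. Let $\cO^\p$ consist of the
finitely generated, $\h$-semisimple, locally $\p$-finite $\g$-modules. Regular $h$ give all the Borel
subalgebras of \cite{Se}, and $h=\mp\sfd$ give the two parabolic subalgebras of \cite{DSY}.

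The \emph{support} of a weight module is the set of pairs (weight, degree) occurring in it. Let
$\Lambda^+_\lv$ be the set of highest weights $\lambda$ of the finite-dimensional simple $\lv$-modules
$F_\lambda$.

\begin{thm}\label{para}
Two simple objects of $\cO^{\p_0}(\g)$ lie in the same block if and only if their supports lie in the
same coset of $Q$. The cosets that occur are those meeting $\Lambda^+_\lv\times\Gamma$. If
$\sfd\in\g$, the same holds for $\cO^\p$.
\end{thm}

\begin{proof}
Every weight module splits over $\g$ according to the cosets of $Q$. Lemma \ref{kac}(3) and the Kac
modules show which cosets occur. By Theorem \ref{main}, it remains to show that a splitting of
$\cO^{\p_0}$ into stable subcategories cannot separate two simple objects in one coset.

Let these have highest weights $\lambda,\mu$ and degrees $\gamma,\gamma'$. Then
$(\mu-\lambda,\gamma'-\gamma)$ is the image of an element of $\mathsf X$, of degree $k$ say. Let $F_\nu$ be
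a summand of $F_\lambda^*\otimes F_\mu$. As $\nu$ differs from $\mu-\lambda$ by a sum of roots of $\lv$, it
also lifts to an element of $\mathsf X$ of degree $k$. Let $E$ be the simple $G$-module with this
extremal weight. Then $F_\nu\subseteq E$, so $F_\mu\subseteq E\otimes F_\lambda$.

Hence the parabolic Verma module $M_{\p_0}(\mu)$ in degree $\gamma'$ is a subquotient of
$E\otimes M_{\p_0}(\lambda)$, where $M_{\p_0}(\lambda)$ is placed in degree $\gamma$. Parabolic Verma
modules are indecomposable. So these two, and their simple quotients, lie on the same side of the
splitting.

For $\cO^\p$, apply Proposition \ref{large}. The inclusion $\cO^{\p_0}(\g)\subseteq\cO^\p$ holds because,
in an object of $\cO^{\p_0}$, the eigenspaces of $h$ with eigenvalue in a given set
$c+\mathbb R_{\ge0}$ have finite total dimension.
\end{proof}

\begin{rem}
Take $\p_0=\g_0$ and $\Gamma=\ZZ\times\ZZ_2$. Proposition \ref{large} applies to $\omin$, and we recover
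the block theorem of \cite{DSY}. Blocks are defined there by the composition factors of
indecomposable projective covers. The definitions agree: such a cover is supported in one coset, and
the simple objects of one coset are connected by non-split extensions, by Theorem \ref{para}.
\end{rem}

\subsection{Finite-dimensional modules}

\begin{coro}\label{fd}
Let $\g$ be simple. The category of all finite-dimensional supermodules has one block for $S(2r+1)$,
two blocks for $S(2r)$, $\tilde S(2r)$ and $H(2r+1)$, and four blocks for $H(2r)$. For $W(n)$ it has two
blocks for each $c\in\CC/\ZZ$, as in \cite{Sh}.
\end{coro}

\begin{proof}
The nilpotent ideal $\mathfrak r=\g_2\oplus\g_4\oplus\cdots$ of $\g_{\bar0}$ satisfies
$[\g_0,\mathfrak r]=\mathfrak r$. So it acts by nilpotent operators on finite-dimensional modules. So do
the odd elements of $\g_{\ge1}$, whose squares lie in $\mathfrak r$. By Engel's theorem, $\g_{\ge1}$ acts
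nilpotently. Hence our category contains $\cO^{\g_0}(\g)$ and has the same simple objects. It splits
according to the cosets of $Q$, by generalized weight spaces. By Theorem \ref{para}, it remains to
count the cosets of the pairs (weight integral for $\g_0'$, parity).

For $W(n)$, $S(n)$ and $\tilde S(n)$, the group $Q$ is generated by the $(\ep_i,\bar1)$, where $\ep_i$ is
the weight of $\xi_i$. This gives the answer for $W(n)$. In the other two cases the $\ep_i$ generate
the weight lattice, with the single relation $\sum\ep_i=0$. So the quotient is $\ZZ_2/\langle\bar n\rangle$.

For $H(n)$ the weight lattice is $\ZZ^r\cup(\ZZ+\frac12)^r$. If $n=2r+1$, then $Q=\ZZ^r\times\ZZ_2$, of
index $2$. If $n=2r$, then $Q=\{(a,\sum a_i\bmod2):a\in\ZZ^r\}$, of index $4$.
\end{proof}

\subsection{Whittaker modules and arbitrary simple modules}
Let $\mathcal Z$ be the category of all finitely generated $Z$-finite $\g_0$-modules. Let
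$\cN\subseteq\mathcal Z$ consist of those that are locally finite over $\n^+$. Both categories are
stable. By Lemma \ref{kac}(3), $\mathcal Z(\g)$ contains every simple module on which $\g_{\ge1}$ acts
nilpotently.

For a character $\zeta$ of $\n^+$, let $\lv_\zeta$ be the Levi subalgebra whose simple roots are those
on whose root spaces $\zeta$ is nonzero. Let $\cW_\zeta$ be its Weyl group. The standard Whittaker module
$M(\lambda,\zeta)$ is parabolically induced from the simple Whittaker $\lv_\zeta$-module with the central
character of highest weight $\lambda$. We quote the following from \cite[\S2 and Lemma 5.12]{MS}. Objects
of $\cN$ have finite length. The module $M(\lambda,\zeta)$ depends only on $\zeta$ and the dot orbit
$\cW_\zeta\cdot\lambda$, and it has a unique simple quotient $L(\lambda,\zeta)$. These quotients exhaust the
simple objects. Finally, $E\otimes M(\lambda,\zeta)$ is filtered by the $M(\lambda+\nu,\zeta)$, where $\nu$
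runs over the weights of $E$.

\begin{thm}\label{whit}
The following statements hold.
\begin{enumerate}
\item The blocks of $\cN(\g)$ correspond to the pairs consisting of a character $\zeta$ and a
$\cW_\zeta$-orbit on $(\h^*\times\Gamma)/Q$. A simple module with a $\g_0$-subquotient $L(\lambda,\zeta)$
in degree $\gamma$ belongs to $\zeta$ and the orbit of $(\lambda,\gamma)$.
\item The blocks of $\mathcal Z(\g)$ correspond to the $\cW$-orbits on $(\h^*\times\Gamma)/Q$. A simple
module in which $\chi_{\lambda+\rho}$ occurs in degree $\gamma$ belongs to the orbit of $(\lambda,\gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
The dot action and the linear action agree modulo $Q$.

(1) The generalized eigenspaces of $\n^+$ split $\cN$ into stable subcategories indexed by $\zeta$. Fix
$\zeta$. By (R2) for $\lv_\zeta$, the standard modules are locally finite over $Z(\lv_\zeta)$, and hence
so are all objects. Group the generalized eigenspaces of $Z(\lv_\zeta)$ in the various degrees according
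to the orbit of their parameter. By (R2) again, this splits the category into stable subcategories.

Conversely, standard modules are indecomposable. So the quoted filtration shows that a splitting
into stable subcategories cannot separate two simple objects with the same $\zeta$ and the same orbit.
Apply Theorem \ref{main}.

(2) The orbits split $\mathcal Z$ into stable subcategories, by (R2). The ring $U_0/U_0\ker\chi$ is a
domain \cite[\S8.4]{Di}, so it is indecomposable as a $\g_0$-module. It maps onto every simple module
with central character $\chi$. Hence all such modules of a given degree lie in one block of
$\mathcal Z$. This reduces the converse to highest weight modules, which were treated in Theorem
\ref{para}.
\end{proof}

By Proposition \ref{large}, part (1) also gives the blocks of the Whittaker category of $W(n)$ studied
in \cite{CSS}. In particular, the decomposition by characters of $Z(\g_0)$ considered there is a
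decomposition of $\g_0$-modules only.

\section{Equivalences between blocks for $W(n)$}\label{s6}

\subsection{Standard modules}
From now on $\g=W(n)$ with $n\ge3$, and equivalences are $\CC$-linear. Put $\Xi=\sum\ep_i$ and
$\ell(\sum\nu_i\ep_i)=\sum\nu_i$. Let $\cM_c$ be one of the two blocks of finite-dimensional supermodules
with weights in $c\Xi+\ZZ^n$, and let $\cF_c\subseteq\cM_c$ consist of the weight modules. Within a block
the parity is determined by the weight, and we omit it.

Let $\Lambda_c^+$ be the set of dominant weights in $c\Xi+\ZZ^n$, and let $L^0(\lambda)$ be the simple
$\g_0$-module of highest weight $\lambda$. With $\g_{-1}$ acting by zero on $L^0(\lambda)$, put
\[
\Delta(\lambda)=U\otimes_{U(\g_{\le0})}L^0(\lambda)=U^+\otimes L^0(\lambda),\qquad
B(\lambda,\mu)=\Hom_\g(\Delta(\mu),\Delta(\lambda)).
\]
Let $\s=S(n)_1$, so that $\g_1\cong\s\oplus\g_{-1}^*$. The set $\Psi$ of weights of $\s$ consists of the
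\emph{short} weights $\ep_k$, of multiplicity $n-2$, and the \emph{long} weights $\ep_i+\ep_j-\ep_k$
($i,j,k$ distinct), of multiplicity $1$. We write $\Sym$ for the supersymmetric algebra.

\begin{lem}\label{basic}
Let $c\notin\ZZ$.
\begin{enumerate}
\item For $\lambda,\mu\in\Lambda_c^+$, the dimension of $B(\lambda,\mu)$ is the multiplicity of
$L^0(\mu)$ in $\Sym(\s\oplus\g_{\ge2})\otimes L^0(\lambda)$.
\item Suppose that $\cM_c\simeq\cM_{c'}$ or $\cF_c\simeq\cF_{c'}$. Then $c'\notin\ZZ$, and there are a
bijection $\phi:\Lambda_c^+\to\Lambda_{c'}^+$ and linear isomorphisms
$B(\lambda,\mu)\cong B(\phi\lambda,\phi\mu)$ compatible with composition.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $K(L^0(\lambda))$ is simple unless $\lambda$ has the form
$a\ep_i+\ep_{i+1}+\dots+\ep_n$ (\cite{BL}, \cite[Theorem 6.3]{Se}). So the simple objects of $\cF_c$ are
Kac modules, and they are free over $\Lambda=U(\g_{-1})$. Let $L(\lambda)$ be the one with
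$L(\lambda)^{\g_{-1}}=L^0(\lambda)$. Over $\g_0$ it is $\bigwedge\g_{-1}^*\otimes L^0(\lambda)$.

All objects of $\cF_c$ are then free over $\Lambda$. Hence the functor
\[
\Hom_\g(\Delta(\mu),-)=\Hom_{\g_0}(L^0(\mu),(-)^{\g_{-1}})
\]
is exact on $\cF_c$ and counts the multiplicity of $L(\mu)$. The quotient of $\Delta(\lambda)$ by the
submodule generated by $U^+_{\ge N}\otimes L^0(\lambda)$ lies in $\cF_c$, and it agrees with
$\Delta(\lambda)$ in degrees less than $N-n$. Comparing characters gives (1).

(2) The argument above shows that these quotients form the projective cover of $L(\lambda)$ in the
category of pro-objects of $\cF_c$. The spaces $B(\lambda,\mu)$ are the morphism spaces between these
covers. An equivalence preserves projective covers, which settles the case $\cF_c\simeq\cF_{c'}$ with
$c'\notin\ZZ$.

The nilpotent part of $\sfd$ is an endomorphism of each object of $\cM_c$. So objects with endomorphism
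ring $\CC$ lie in $\cF_c$. Conversely, each object of $\cF_c$ is a sum of quotients of standard modules,
and these have only scalar endomorphisms. Thus $\cF_c$ consists of the quotients of finite direct sums
of objects with endomorphism ring $\CC$. For $c'\notin\ZZ$, an equivalence $\cM_c\simeq\cM_{c'}$ therefore
restricts to $\cF_c\simeq\cF_{c'}$.

It remains to exclude $c'\in\ZZ$. A non-split extension in $\cM_c$ with top $L(\lambda)$ and socle
$L(\mu)\not\cong L(\lambda)$ has endomorphism ring $\CC$. So it is a quotient of $\Delta(\lambda)$, and
$\ell(\mu-\lambda)>0$. In $\cF_0$, however, the simple modules $\CC$ and $\Lambda(n)/\CC$ have non-split
extensions in both directions. One is $\Lambda(n)$. The other is given by the divergence cocycle
$\g\to\Lambda(n)/\CC$. This cocycle is nonzero and of degree $0$, so it is not a coboundary, as
$\Lambda(n)/\CC$ vanishes in degree $0$.
\end{proof}

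\subsection{The action on highest weights}
Call $\lambda\in\Lambda^+_c$ \emph{deep} if all $\lambda_i-\lambda_{i+1}$ exceed a constant, which we may
enlarge finitely many times. The deep weights are Zariski dense in $\h^*$. For a fixed $G$-module $E$
and deep $\lambda$, the multiplicity of $L^0(\lambda+\nu)$ in $E\otimes L^0(\lambda)$ is $\dim E_\nu$.

\begin{lem}\label{trans}
Let $\phi$ be as in Lemma {\rm\ref{basic}}. There is $a\in\h^*$ such that $\phi(\lambda)=\lambda+a$ for
all deep $\lambda$.
\end{lem}

\begin{proof}
Write $\lambda\prec\mu$ if $\lambda\ne\mu$ and $B(\lambda,\mu)\ne0$. Let $d(\lambda,\mu)$ be the greatest
length of a $\prec$-chain from $\lambda$ to $\mu$. It is preserved by $\phi$, and
$d(\lambda,\mu)\le\ell(\mu-\lambda)$.

(i) \emph{If $d(\lambda,\mu)\ge3$, then $d(\lambda,\mu)=\ell(\mu-\lambda)$.} Put $k=\ell(\mu-\lambda)\ge3$.
By Lemma \ref{basic}(1), $L^0(\mu)\subseteq E\otimes L^0(\lambda)$, where $E$ is a tensor product of
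degree $k$ of copies of $\s$ and of the $\g_i$ with $i\ge2$. It suffices to show that each simple
summand of $E$ occurs in $\s^{\otimes k}$, because this yields a chain of length $k$.

Let $n\ge4$. For $2\le i\le n-1$ we have $\g_i\cong S(n)_i\oplus\Lambda(n)_i$. The algebra
$S(n)_{\ge1}$ is generated by $\s$ \cite{Kac}, so $S(n)_i$ occurs in $\s^{\otimes i}$. The equivariant map
\[
\s\otimes\s\to\Lambda(n)_2,\qquad x\otimes y\mapsto\sum_{j,l}D_l(x(\xi_j))\,D_j(y(\xi_l)),
\]
sends $\xi_1\xi_3D_4\otimes\xi_2\xi_4D_3$ to $\xi_1\xi_2$. The action map
$\s\otimes\Lambda(n)_{i-1}\to\Lambda(n)_i$ is nonzero for $3\le i\le n-1$. So $\Lambda(n)_i$ also occurs in
$\s^{\otimes i}$.

Let $n=3$, and put $Y=\g_{-1}$ and $\delta=\Lambda(3)_3$. Then $\s\cong\delta\otimes S^2Y$ and
$\g_2\cong\delta^2\otimes\bigwedge^3Y\otimes Y$. So $\delta^{-k}\otimes E$ is a polynomial $GL(Y)$-module of
degree $2k$. For $k\ge3$, every partition of $2k$ with at most three parts dominates $(2^k)$. Hence the
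corresponding simple module occurs in $(S^2Y)^{\otimes k}$.

(ii) \emph{If $\lambda\prec\lambda'$ and $\ell(\lambda'-\lambda)=1$, then $\phi\lambda'-\phi\lambda\in\Psi$.}
Put $\mu=\lambda'+3\theta$, where $\theta$ is the highest weight of $\s$. Then $d(\lambda',\mu)=3$ and
$d(\lambda,\mu)=4$. By (i), $\ell(\phi\lambda'-\phi\lambda)=1$. Now use Lemma \ref{basic}(1).

(iii) For deep $\lambda$ we thus have $\phi(\lambda+\beta)=\phi(\lambda)+w_\lambda(\beta)$, where
$w_\lambda$ is a permutation of $\Psi$. The bijection
$(\beta,\gamma)\mapsto(w_\lambda\beta,w_{\lambda+\beta}\gamma)$ of $\Psi^2$ permutes the fibres of the
addition map. The fibres with one element are the $\{(\beta,\beta)\}$ with $\beta$ long. So $w_\lambda$
permutes the long weights, and hence also the short ones.

For $i\ne j$ we have
\[
w_\lambda\ep_i+w_{\lambda+\ep_i}\ep_j=w_\lambda\ep_j+w_{\lambda+\ep_j}\ep_i,
\]
which forces $w_{\lambda+\ep_i}\ep_j=w_\lambda\ep_j$. So $w_{\lambda+\ep_i}$ and $w_\lambda$ agree on the
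short weights. The deep weights are connected by steps $\pm\ep_i$. Therefore $\phi(\lambda)=w\lambda+a$
on them, for a fixed $w\in\mathfrak S_n$. As $\phi(\lambda)$ is always dominant, $w=1$.
\end{proof}

\subsection{Classification up to equivalence}

\begin{prop}\label{inv}
There are finitely many rational functions $J$ on $\h^*$, a hypersurface $\mathcal H\subset\h^*$, and a
finite set $\Sigma\subset\ZZ^n$, all independent of $c$, with the following properties.
\begin{enumerate}
\item Let $c\notin\ZZ$, and let $\lambda\in\Lambda_c^+\setminus\mathcal H$ be deep. Then $J(\lambda)$
depends only on the isomorphism class of the system of spaces $B(\lambda+\nu,\lambda+\nu')$,
$\nu,\nu'\in\Sigma$, with their composition maps.
\item If $J(\lambda+a)=J(\lambda)$ identically for all these $J$, then $a_2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}\label{ineq}
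For $\g=W(n)$ with $n\ge3$, the following are equivalent.
\begin{enumerate}
\item $c-c'\in\ZZ$.
\item $\cM_c\simeq\cM_{c'}$.
\item $\cF_c\simeq\cF_{c'}$.
\item A block of $\omin$ with weights in $c\Xi+\ZZ^n$ is equivalent to one with weights in
$c'\Xi+\ZZ^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Shifts of parity and of degree show that (1) implies the other statements. The objects of finite
length in a block of $\omin$ form a category equivalent to $\cF_c$, so (4) implies (3).

Assume (2) or (3). We may suppose that $c\notin\ZZ$. By Lemmas \ref{basic} and \ref{trans} and
Proposition \ref{inv}(1), we have $J(\lambda+a)=J(\lambda)$ on a Zariski dense set, where
$a\in(c'-c)\Xi+\ZZ^n$. By Proposition \ref{inv}(2), $a_2=0$. Hence $c'-c\in\ZZ$.
\end{proof}

\begin{rem}
This behaviour is special to type $W$. For $\bar S(n)$ and $\bar H(n)$ one can twist modules by
characters of $\CC\sfd$. So the blocks of $\omin$ form one equivalence class for $\bar S(n)$, and at most
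two for $\bar H(n)$.
\end{rem}

\section{Appendix: Computation of the invariants}

We prove Proposition \ref{inv}. The \emph{limit} of a quantity $q$ depending rationally on $\lambda$ is
$\lim_{s\to\infty}q(s\lambda)$ for generic $\lambda$. The \emph{leading term} of a nonzero rational
function is the quotient of the top homogeneous parts of its numerator and denominator. Neither
changes when $\lambda$ is shifted by a fixed weight. If $J(\lambda+a)=J(\lambda)$ identically, then $J$ is
constant along $\CC a$, and so is its leading term.

All weights $\lambda$ at which we evaluate are deep, with $c\notin\ZZ$. The hypersurface $\mathcal H$
collects the zeros and poles of the finitely many nonzero rational functions used below.

\subsection{Composition of homomorphisms}\label{ap1}
Identify $B(\lambda,\lambda+\nu)$ with the space of vectors $u\in\Delta(\lambda)$ of weight $\lambda+\nu$
that are killed by $\n^+$ and $\g_{-1}$. We need only $\ell(\nu)\le2$. Write $u=\sum_\kappa u_\kappa$ with
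$u_\kappa\in U^+\otimes L^0(\lambda)_{\lambda-\kappa}$, and write $u_0=\lc(u)\otimes v_\lambda$. Let
$e_\alpha,f_\alpha$ be the standard root vectors of $\g_0=\mathfrak{gl}(n)$. Applying the Casimir element
to the second factor and using $\n^+u=0$, we get
\begin{equation}\label{rec}
\bigl(2(\lambda+\rho,\kappa)-(\kappa,\kappa)\bigr)u_\kappa
=-2\sum_{\alpha>0}(\ad e_\alpha\otimes f_\alpha)\,u_{\kappa-\alpha}.
\end{equation}
This is the usual recursion for fusion operators; see \cite{ES}. It shows that
\[
u=\lc(u)\,v_\lambda+\sum_f\bigl(q_f(\lambda)\lc(u)\bigr)f\,v_\lambda .
\]
Here $f$ runs over finitely many nonempty words in the $f_\alpha$, and $q_f(\lambda)$ is a linear
operator whose entries are rational functions of negative degree. We identify $u$ with $\lc(u)\in U^+$.

For $\beta\in\Psi$ put $X_\beta(\lambda)=B(\lambda,\lambda+\beta)$. By Lemma \ref{basic}(1) it has dimension
$\dim\s_\beta$. If $\beta=\ep_i+\ep_j-\ep_k$ is long, it is therefore spanned by $\xi_i\xi_jD_k$.

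Put $\eta_j=\xi_jD_j$. The weight space $(\g_1)_{\ep_k}$ consists of the elements $\xi_kh$ with
$h=\sum_{j\ne k}h_j\eta_j$, and $[D_k,\xi_kh]=h$. For $y\in\g_0$, the coefficient of $v_\lambda$ in
$yfv_\lambda$ has degree at most $1$ in $\lambda$. So the equation $D_ku=0$ reads
\[
\lambda(h)+(\text{terms of degree at most $0$ in }\lambda)=0 .
\]
By dimension, this equation defines $X_{\ep_k}(\lambda)$. Thus $X_{\ep_k}(\lambda)$ depends rationally on
$\lambda$, and its limit is $\{\xi_kh:\lambda(h)=0\}$. Choose rational bases of the $X_\beta(\lambda)$ whose
limits are bases of the limit spaces.

For $u\in X_\beta(\lambda)$ and $u'\in X_\gamma(\lambda+\beta)$, the composite in
$B(\lambda,\lambda+\beta+\gamma)$ is
\begin{equation}\label{star}
u*u'=u'u+\sum_f\bigl(q_f(\lambda+\beta)u'\bigr)\,(\ad f)(u).
\end{equation}
Its limit is the product, in $U^+$, of the limits of $u'$ and $u$. If $\ell(\nu)=2$, then
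\begin{equation}\label{dim}
\dim B(\lambda,\lambda+\nu)=\dim(\textstyle\bigwedge^2\s)_\nu+\dim(\g_2)_\nu .
\end{equation}

We use the following observation. Suppose that the limits of the composites of basis vectors of total
weight $\nu$ span a space of dimension \eqref{dim}. Then composites whose limits form a basis of that
space form a basis of $B(\lambda,\lambda+\nu)$ outside a hypersurface. By Cramer's rule, the linear
relations among all these composites depend rationally on $\lambda$ and tend to the relations among
their limits.

Finally, for distinct $i,j,k,l$, direct calculation gives
\begin{align}
[\xi_kh,\xi_i\xi_jD_l]&=(h_i+h_j-h_l)\,\xi_k\xi_i\xi_jD_l,\label{b1}\\
[\xi_kh,\xi_i\xi_jD_k]&=\xi_i\xi_j\Bigl((h_i+h_j)\eta_k+\sum_{m\ne i,j,k}h_m\eta_m\Bigr),\label{b2}\\
[\xi_ih,\xi_jh']&=\xi_i\xi_j\,(h_jh'-h_i'h).\label{b3}
\end{align}

\subsection{The case $n\ge4$}
Order $\Psi$ totally so that long weights precede short ones. Let $\nu$ be $\ep_i+\ep_j$ or
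$\ep_i+\ep_j+\ep_k-\ep_l$, with distinct indices. Define
\[
Z_\nu=B(\lambda,\lambda+\nu)\Big/\sum_{\beta<\gamma,\ \beta+\gamma=\nu}X_\beta(\lambda)*X_\gamma(\lambda+\beta).
\]
If $\gamma=\nu-\ep_k$ is long, composition with the line $X_\gamma(\lambda+\ep_k)$ gives a map
$X_{\ep_k}(\lambda)\to Z_\nu$, well defined up to a scalar.

By the PBW theorem, the limits of the composites with $\beta<\gamma$ are linearly independent modulo
$\g_2$. There are $\dim(\bigwedge^2\s)_\nu$ of them. Modulo their span, the limit of our map is the bracket
\eqref{b1} or \eqref{b2}. For generic $\lambda$, this bracket maps $\{\xi_kh:\lambda(h)=0\}$ onto
$(\g_2)_\nu$. Indeed, \eqref{b1} is nonzero with a one-dimensional target, and \eqref{b2} is bijective
when $\lambda_i\ne\lambda_j$. So the observation of \S\ref{ap1} applies. Up to scalars, we obtain
\begin{itemize}
\item linear forms $g^l_{ij}$ on $X_{\ep_k}(\lambda)$, with limits $h_i+h_j-h_l$;
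\item an isomorphism $X_{\ep_1}(\lambda)\cong Z_{\ep_3+\ep_4}\cong X_{\ep_2}(\lambda)$, whose limit
$h\mapsto h'$ satisfies $h_1'=h_3+h_4$, $h_3'+h_4'=h_2$, and $h'_m=h_m$ for $m\ge5$.
\end{itemize}

On $X_{\ep_1}(\lambda)$ put $g_1=g^2_{34}$, $g_2=g^3_{24}$ and $g_3=g^4_{23}$. Let $g_4$ be the pull-back of
the form $g^3_{14}$ on $X_{\ep_2}(\lambda)$. Define $J(\lambda)$ to be the cross-ratio of
$g_1,\dots,g_4$ on the two-dimensional subspace where $g^m_{23}=0$ for all $m\ge5$. It does not depend on
the scalars. We shall see that the limits of the four forms are generically pairwise independent on
this subspace. So $J$ is a rational function satisfying Proposition \ref{inv}(1), and it has a limit
$J^\infty$.

To compute $J^\infty$, put $h_m=h_2+h_3$ for $m\ge5$, and work in the projective plane with coordinates
$(h_2:h_3:h_4)$. From $\lambda(h')=\lambda(h)=0$ we find the limits
\begin{gather*}
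g_1=h_3+h_4-h_2,\qquad g_2=h_2+h_4-h_3,\qquad g_3=h_2+h_3-h_4,\\
g_4=h_2+h_3+h_4-2\,\frac{(\lambda_2-\lambda_4)h_2+(\lambda_3-\lambda_1)h_3+(\lambda_4-\lambda_1)h_4}
{\lambda_3-\lambda_4}.
\end{gather*}
Then $J^\infty(\lambda)$ is the cross-ratio of the points in which the four lines $g_r=0$ meet the line
$\lambda(h)=0$. Replace $\lambda$ by $\lambda+t\Xi$. The four lines do not move, while the fifth runs
through the pencil centred at the point $P$ where $\lambda(h)=\Xi(h)=0$.

The point $P$ does not depend on $\lambda_1$, and it is a generic point of the line
$(n-3)(h_2+h_3)+h_4=0$. As $\lambda_1\to\infty$, the line $g_4=0$ tends to the line $h_3+h_4=0$. Moreover
$h_3+h_4=g_1+\frac12g_2+\frac12g_3$. Hence, for generic $\lambda$, no three of the four lines are
concurrent and none of them contains $P$.

The cross-ratio is therefore a morphism from the pencil to $\mathbb P^1$. A general member meets the
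four lines in distinct points. The member through the point $g_1=g_2=0$ has cross-ratio in
$\{0,1,\infty\}$. So $J^\infty$ is not constant along $\CC\Xi$.

Repeat the construction for all permutations of the indices. The limits of the resulting functions
$J$ are the $\mathfrak S_n$-translates of $J^\infty$. The directions along which all these limits are
constant form an $\mathfrak S_n$-stable subspace of $\h^*$. It does not contain $\Xi$. Nor does it contain
$\ker\ell$, since a function of $\ell(\lambda)$ that is homogeneous of degree $0$ is constant. So this
subspace is zero, which proves Proposition \ref{inv}(2) for $n\ge4$.

\subsection{The case $n=3$}
Now all $X_\beta(\lambda)$ are lines. For cyclic $(i,j,k)$, take the basis vectors $y_k=\xi_i\xi_jD_k$ and
$x_k\in X_{\ep_k}(\lambda)$, where $x_k$ has limit $\xi_k(\lambda_j\eta_i-\lambda_i\eta_j)/\lambda_1$. We use
relations of three kinds.

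(a) By \eqref{dim}, the four composites $x_i*x_j$, $x_j*x_i$, $x_k*y_k$, $y_k*x_k$ lie in a space of
dimension $3$. By \eqref{b2} and \eqref{b3}, the limits satisfy
\[
[x_i,x_j]=-(\lambda_k/\lambda_1)\,[x_k,y_k]\ne0,
\]
and the four products span a space of dimension $3$. So the composites satisfy a single relation, and
it tends to the one displayed.

(b) The composites $y_2*x_1$ and $x_1*y_2$ lie in a line, and their ratio tends to $-1$.

(c) The composites $x_1*x_1$ and $y_2*y_3$ lie in a line. As $y_3$ is a highest weight vector,
$y_2*y_3=y_3y_2$ exactly. The only weight of $\g_1$ above $\ep_1$ is $\ep_1+\alpha$, where
$\alpha=\ep_2-\ep_3$. By \eqref{rec}, the vector $u$ with $\lc(u)=\xi_1h$ is
\[
u=\xi_1h\otimes v_\lambda+\frac{h_2-h_3}{\lambda_2-\lambda_3}\,y_3\otimes f_\alpha v_\lambda .
\]
Since $[f_\alpha,\xi_1h]=-(h_2-h_3)y_2$, formula \eqref{star} gives
\[
(\xi_1h)*(\xi_1h')=(\xi_1h')(\xi_1h)-\frac{(h_2-h_3)(h'_2-h'_3)}{\lambda_2-\lambda_3}\,y_3y_2 .
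\]
Comparing PBW coefficients, we see that the ratio of $x_1*x_1$ to $y_2*y_3$ has leading term
$-(\lambda_2+\lambda_3)^2/\bigl(\lambda_1^2(\lambda_2-\lambda_3)\bigr)$.

Suppose that two composites $m,m'$ starting at the weight $\mu$ occur in one of these relations. Let
$\langle m:m'\rangle_\mu$ be the coefficient of $m'$ divided by that of $m$. When basis vectors are
rescaled, this number changes as the formal quotient $m/m'$ does. Put
\begin{multline*}
J(\lambda)=\langle x_1*x_1:y_2*y_3\rangle_\lambda\,
\langle y_3*x_3:x_1*x_2\rangle_{\lambda+\ep_1-\ep_2+\ep_3}\\
\times\langle y_2*x_1:x_1*y_2\rangle_\lambda\,
\langle y_2*x_2:x_1*x_3\rangle_{\lambda+\ep_1}.
\end{multline*}
The four factors correspond to the steps in the closed sequence of paths starting at $\lambda$,
\[
x_1x_1x_3\to y_2y_3x_3\to y_2x_1x_2\to x_1y_2x_2\to x_1x_1x_3 .
\]
So all rescaling factors cancel, and $J$ satisfies Proposition \ref{inv}(1). By (a), (b) and (c), its
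leading term is
\[
\pm\frac{(\lambda_2+\lambda_3)^2}{\lambda_2\lambda_3(\lambda_2-\lambda_3)} .
\]
This function has a pole along $\lambda_2=0$, so it can be constant along $\CC a$ only if $a_2=0$. This
completes the proof of Proposition \ref{inv}. \qed

\end{document}
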